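\documentclass[twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Global Existence and Uniqueness for the 3D Stochastic Primitive
Equations with $L^4$ Data and Three Dimensional Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bv}{\mathbf{v}}
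\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\pz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dn}[1]{[\![#1]\!]}

\begin{document}
\maketitle

\begin{abstract}
The Primitive Equations govern the large scale motion of the ocean and the
atmosphere, and the effect of the unresolved scales on this motion is often
modeled by a noise of transport type. The existing global theory requires
data with some differentiability. It also requires the random velocity field
to be fairly regular and its horizontal part to be independent of the depth.

We prove global existence and uniqueness of pathwise weak solutions in
dimension 3 for arbitrary data in $L^p$, $p\ge4$, in a periodic channel or in
a cylinder with no-slip lateral walls. The transport noise may depend on all
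three variables. It is subject to the usual parabolicity condition and to
conditions in the vertical variable, but it is merely measurable in the
horizontal variables. The uniqueness statement is new even without noise, and
answers for $p\geq 4$ a question of Li and Titi. The proof uses a negative
Sobolev norm in the vertical variable and a nonlinear decomposition of the
velocity.
\end{abstract}

\section{Introduction}

The Primitive Equations (PEs) are obtained from the Boussinesq equations when
the vertical momentum equation is replaced by the hydrostatic balance. Most
models of the oceanic and atmospheric circulation are built on them. Such
models cannot resolve the small eddies, and a common remedy is to represent
these by a random velocity field, white in time, which transports the resolved
quantities. This places two demands on the mathematical theory.
\begin{itemize}
\item[1.] A turbulent field is rough. One should therefore be able to work
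with weak solutions, and with data and coefficients which have no derivatives.
\item[2.] A turbulent field is sheared. Its horizontal part varies with the
depth, and so it couples the vertical average of the velocity to the other
vertical modes at the highest order. The classical proof of global regularity
treats these two parts one after the other.
\end{itemize}
In this work we prove a global existence and uniqueness theorem which
addresses both points. We first recall what is known.

\subsubsection*{Earlier Mathematical Work}

Global weak solutions of the deterministic PEs were constructed by Lions,
Temam and Wang \cite{LTW}. Global strong solutions for $H^1$ data are due to
Cao and Titi \cite{CT}, Kobelkov \cite{Ko}, and Kukavica and Ziane \cite{KZ}.
In three dimensions weak solutions are known to be unique when
$\pz\bv_0\in L^2$ \cite{TM}, when $\bv_0$ is continuous \cite{KPRZ}, and when
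$\bv_0$ is a small $L^\infty$ perturbation of a vertically regular function
\cite{LT}; see also \cite{GGHHK,BI}. Li and Titi \cite{LT} point out that
$L^p$ norms are propagated, and state uniqueness for $L^p$ data as an open
question. In \emph{two} dimensions, Li, Liu, Titi and Wang \cite{LLTW} have
recently proved uniqueness for all $L^2$ data.

For the stochastic PEs, additive noise was treated in \cite{GH}. Our starting
point is the theorem of Debussche, Glatt-Holtz, Temam and Ziane \cite{DGTZ},
which builds on \cite{DGT}. It gives a unique global strong solution in a
cylinder with no-slip lateral walls, for $H^1$ data and a noise coefficient
which is Lipschitz in $L^2$ and in $H^1$ and maps $H^1$ into $H^2$. The last
condition excludes transport noise. Gradient dependent noise was admitted,
under smallness and structural conditions, in \cite{BS}. See also \cite{SS}
for horizontal viscosity and \cite{SLS} for noise with jumps.

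The strongest results known to us for transport noise concern periodic
domains. Agresti, Hieber, Hussein and Saal \cite{AHHS} replaced smallness by
parabolicity, for $\bv_0\in H^1$ and coefficients in $W^{1,3+\eps}$ in the
momentum equation. Agresti \cite{Ag} reached coefficients in $C^\gamma$,
$\gamma>1/2$, and data in anisotropic Besov spaces with the scaling of $H^1$.
In both works the global result requires the horizontal part of the noise in
the momentum equation to be independent of the vertical variable.

\subsubsection*{The Equations and the Results}

Let $\MM=\MM_0\times(-h,0)$, where $\MM_0$ is either a smooth bounded domain
in $\R^2$ or the two dimensional torus. Points of $\MM$ are written $(x,z)$.
The operators $\nabla$ and $\Delta$ act in $x$, and $\nabla_3=(\nabla,\pz)$.
The unknown $U=(\bv,T,S)$ consists of the horizontal velocity, the temperature
and the salinity. It satisfies the It\^o system
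\begin{subequations}\label{eq:PE}
\begin{gather}
\begin{split}
d\bv+\big[\bv\cdot\nabla\bv+w\pz\bv+f_0\bv^\perp-\nabla\Theta
&-\mu_\bv\Delta\bv-\nu_\bv\partial_{zz}\bv\big]dt+\nabla d\mathfrak p\\
&=F_\bv\,dt+\sum_k\big[b^\bv_k\cdot\nabla_3\bv+g^\bv_k(t,U)\big]dW_k,
\end{split}\\
dT+\big[\bv\cdot\nabla T+w\pz T-\mu_T\Delta T-\nu_T\partial_{zz}T\big]dt
=F_T\,dt+\sum_k\big[b^T_k\cdot\nabla_3T+g^T_k(t,U)\big]dW_k,\\
dS+\big[\bv\cdot\nabla S+w\pz S-\mu_S\Delta S-\nu_S\partial_{zz}S\big]dt
=F_S\,dt+\sum_k\big[b^S_k\cdot\nabla_3S+g^S_k(t,U)\big]dW_k,\\
\nabla\cdot\bv+\pz w=0,\qquad \pz\mathfrak p=0,\qquad
\Theta=\int_z^0(\beta_TT+\beta_SS)\,dz'.
\end{gather}
\end{subequations}
Here $w$ is the vertical velocity, $\mathfrak p$ is the time integral of the
surface pressure, and the $W_k$ are independent Brownian motions. The
coefficients $\mu_\star,\nu_\star$, $\star\in\{\bv,T,S\}$, are positive
constants, $f_0,\beta_T,\beta_S$ are real constants, and the $b_k^\star$ are
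given maps from $\MM$ to $\R^3$. As in \cite{DGTZ} we impose
\begin{equation}\label{eq:BC}
\begin{aligned}
&\pz U=0,\quad w=0&&\text{ at } z=0 \text{ and } z=-h,\\
&\bv=0,\quad \partial_{\mathbf n}T=\partial_{\mathbf n}S=0
&&\text{ on }\Gamma_l=\partial\MM_0\times(-h,0).
\end{aligned}
\end{equation}
All conditions on $\Gamma_l$ are void when $\MM_0$ is the torus.

Our main result, Theorem~\ref{thm:main}, gives a unique global pathwise
solution of \eqref{eq:PE}--\eqref{eq:BC}. It goes beyond \cite{DGTZ,AHHS,Ag}
in three respects.
\begin{itemize}
\item[(i)] The data need only belong to $L^p$ with $p\ge4$. Uniqueness holds
among all weak solutions, and no energy inequality is assumed. Taking the
noise to be zero answers the question of \cite{LT} for these $p$.
\item[(ii)] The horizontal part of $b^\bv_k$ may depend on $z$.
\item[(iii)] The coefficients $b_k^\star$ need no regularity in $x$, and
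no-slip walls are allowed. The only restriction on their size is parabolicity.
\end{itemize}
Theorem~\ref{thm:strong} then recovers the strong solutions of \cite{DGTZ}
without the hypothesis that the noise maps $H^1$ into $H^2$. The cases which
we do not cover are listed in Remark~\ref{rmk:limits}.

The paper is organized as follows. Section~\ref{sec:setting} gives the
setting and the statements. In Section~\ref{sec:crit} we prove a criterion
for uniqueness and reduce the main theorem to it. The difference of two
solutions is measured in $L^2_xH_z^{-2/p}$. The norm $L^2_xH_z^{-1/2}$ was
used for this purpose by Iftimie \cite{If} for the anisotropic Navier--Stokes
equations, and in \cite{LLTW} for the two dimensional PEs. The new point is
that in three dimensions such norms can be paired with the $L^p$ energy
estimate. Section~\ref{sec:Lp} shows that every weak solution meets the
criterion. As in \cite{CT} we remove the pressure by subtracting the vertical
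average, and as in \cite{DGTZ} we subtract an auxiliary process. Here that
process solves a nonlinear equation, and this is what makes (ii) possible.
Section~\ref{sec:strong} treats strong solutions. The Appendix contains a
Gronwall lemma, an It\^o formula and a local existence result.

\section{Mathematical Setting and Notation}\label{sec:setting}

After rescaling $z$ we may assume that $h=\pi$. We write $|\cdot|_\alpha$ for
the norm of $L^\alpha(\MM)$, $(\cdot,\cdot)$ for the inner product of
$L^2(\MM)$, and $\|\cdot\|$ for the norm of $H^1(\MM)$. In a mixed space such
as $L^4_xL^2_z$ the vertical norm is taken first. We set
\[
\bar f=\frac1\pi\int_{-\pi}^0f\,dz,\qquad \tilde f=f-\bar f,\qquad
\pz^{-1}f=\int_0^z\tilde f\,dz'.
\]
Functions of $z$ are extended to $\TT=\R/2\pi\mathbb Z$ as even functions.
The exceptions are $w$, the third components of the $b_k^\star$, and $\pz f$,
$\pz^{-1}f$ for even $f$, all of which are odd. We write $H^\alpha_z$ for
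$H^\alpha(\TT)$, $\hat f(j)$ for Fourier coefficients, and
$\jb j=(1+j^2)^{1/2}$. For $0\le\alpha<3/2$ the even functions in $H_z^\alpha$
form the usual space $H^\alpha(-\pi,0)$. The Fourier coefficients of
$\pz^{-1}f$ are $\hat f(j)/(ij)$ for $j\ne0$, and zero for $j=0$.

Throughout the paper $p\in[4,\infty)$ is fixed, and
\begin{equation}\label{eq:exp}
s=\frac2p,\qquad r=\frac32-\frac1p,\qquad \frac1q=\frac12-\frac1p,
\qquad\text{so that}\quad
H^{1-s}_z\subset H^s_z\subset L^q_z,\quad H_z^{r-1}\subset L^p_z .
\end{equation}
Recall that $H^r_z$ is an algebra and that elements of $H^1_z$ are multipliers
of $H^\alpha_z$ for $|\alpha|\le1$. For functions on $\MM_0$ with values in a
Hilbert space $X$, the two dimensional Ladyzhenskaya and Sobolev inequalities,
applied to $|f|_X$, give
\begin{equation}\label{eq:lady}
|f|^2_{L^4_xX}\le c|f|_{L^2_xX}|f|_{H^1_xX},\qquad
|f|_{L^p_xX}\le c|f|_{H^1_xX}.
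\end{equation}

\subsection{The Abstract Equation}

Let
\begin{align*}
H&=\{(\bv,T,S)\in L^2(\MM)^4:\ \nabla\cdot\bar\bv=0,\ \
\bar\bv\cdot\mathbf n=0\text{ on }\partial\MM_0\},\\
V&=\{(\bv,T,S)\in H\cap H^1(\MM)^4:\ \bv=0\text{ on }\Gamma_l\},
\end{align*}
and let $P_H$ be the orthogonal projection onto $H$. It changes only
$\bar\bv$. Put $V_T=V_S=H^1(\MM)$, and let $V_\bv$ consist of the elements of
$H^1(\MM)^2$ which vanish on $\Gamma_l$. The form
\[
((f,f'))_\star=\int_\MM(\mu_\star\nabla f\cdot\nabla f'
+\nu_\star\pz f\cdot\pz f')
\]
on $V_\star$ defines an operator $A_\star$. The sum $((\cdot,\cdot))$ of the
three forms defines on $V$ the hydrostatic Stokes operator $A$. On each mode
$\cos jz$ these operators are, up to an additive constant, multiples of the
Stokes, Dirichlet or Neumann operator of $\MM_0$. Their domains, with the
graph norms, are therefore closed subspaces of $H^2$. Moreover $H$ has an
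orthonormal basis $\{e_i\}$ of smooth eigenfunctions of $A$, each of the form
$\varphi(x)\cos jz$. The projections $P_m$ onto
$\operatorname{span}(e_1,\dots,e_m)$, and $P_H$, commute with even Fourier
multipliers in $z$.

For an $\R^2$ valued function $\bu$ define
\[
w(\bu)=-\nabla\cdot\pz^{-1}\bu,\qquad B(\bu,f)=\bu\cdot\nabla f+w(\bu)\pz f.
\]
If $U=(\bv,T,S)\in V$, then $(\bv,w(\bv))$ is a divergence free $L^2$ field
tangent to $\partial\MM$. Hence
\begin{equation}\label{eq:cancel}
|B(\bv,f)|_1\le c\|\bv\|\|f\|,\qquad \int_\MM B(\bv,f)=0
\qquad\text{for } f\in H^1(\MM).
\end{equation}
We set $\langle B(U),\varphi\rangle=-\int_\MM U\cdot B(\bv,\varphi)$. For
$\varphi\in D(A)$ this equals $\int_\MM B(\bv,U)\cdot\varphi$. By H\"older's
inequality,
\begin{equation}\label{eq:Bbound}
|\langle B(U),\varphi\rangle|\le c|U|_{L^4_xL^2_z}
\big(|U|_{L^4_xL^2_z}|\nabla\varphi|_{L^2_xH^1_z}
+\|U\|\,|\pz\varphi|_{L^4_xL^2_z}\big),
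\end{equation}
and so $|B(U)|_{D(A)'}\le c|U|_2^{1/2}\|U\|^{3/2}$. Finally let
\[
LU=P_H(f_0\bv^\perp-\nabla\Theta,0,0),\qquad
\sigma_k(U)=P_H\big(b_k\cdot\nabla_3U+g_k(t,U)\big),
\]
where each component of $U$ is transported by its own field $b_k^\star$. Then
\eqref{eq:PE}--\eqref{eq:BC} becomes
\begin{equation}\label{eq:abs}
dU+(AU+B(U)+LU)\,dt=P_HF\,dt+\sum_k\sigma_k(U)\,dW_k,\qquad U(0)=U_0 .
\end{equation}

\subsection{Hypotheses and Main Results}

We assume that the $b_k^\star$ are measurable, and that for some
$\delta\in(0,1)$ and each $\star$,
\begin{equation}\label{eq:parab}
\sum_k(b_k^\star(x,z)\cdot\xi)^2\le2(1-\delta)
\big(\mu_\star(\xi_1^2+\xi_2^2)+\nu_\star\xi_3^2\big),
\qquad (x,z)\in\MM,\ \xi\in\R^3 .
\end{equation}
This is the usual stochastic parabolicity condition. In the vertical variable
we assume that, for some $\gamma\in(2/p,1]$,
\begin{equation}\label{eq:holder}
(b^\star_k)_k\in L^\infty_xC^\gamma([-\pi,0];\ell^2),\qquad
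(b_k^\star)_3=0\ \text{ at } z=0,-\pi .
\end{equation}
For the horizontal part $\bb_k$ of $b_k^\bv$ we assume in addition that
\begin{equation}\label{eq:shear}
(\bb_k)_k\in L^\infty_xH^r_z(\ell^2).
\end{equation}
This holds automatically if the $\bb_k$ do not depend on $z$. The map
$g=(g_k)_k:[0,\infty)\times H\to L^2(\MM;\ell^2)^4$ is measurable and
satisfies, uniformly in $t$,
\begin{equation}\label{eq:g}
|g(t,U)-g(t,U')|_{L^2(\ell^2)}\le c|U-U'|_2\ \text{ on }H,\qquad
|g(t,U)|_{L^p(\ell^2)}\le c(1+\|U\|)\ \text{ on } V.
\end{equation}

Fix a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\Prb,\{W_k\})$
satisfying the usual conditions. Let $U_0$ be $\mathcal F_0$ measurable and
$F$ progressively measurable. We assume that, for every $t>0$,
\begin{equation}\label{eq:data}
\begin{gathered}
U_0\in L^2(\Omega;H),\qquad F\in L^2(\Omega\times(0,t)\times\MM),\\
\tilde\bv_0,\,T_0,\,S_0\in L^p(\MM)\quad\text{and}\quad
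F\in L^2(0,t;L^p(\MM))\quad\text{a.s.}
\end{gathered}
\end{equation}

\begin{Def}\label{def:sol}
Let $\tau$ be a bounded stopping time. A \emph{weak pathwise solution on
$[0,\tau]$} is an adapted process $U$ whose paths are weakly continuous in
$H$ and belong to $L^2(0,\tau;V)$, and which almost surely satisfies the
integrated form of \eqref{eq:abs} in $D(A)'$ for all $t\le\tau$. It is
\emph{global} if this holds on every bounded interval.
\end{Def}

The word weak refers only to the regularity in space; the stochastic basis is
given in advance.

\begin{Thm}\label{thm:main}
Let $4\le p<\infty$ and assume \eqref{eq:parab}--\eqref{eq:data}. Then
\eqref{eq:abs} has a global weak pathwise solution $U$, and any two such
solutions are indistinguishable. Moreover, for every $t>0$,
\[
U\in L^2\big(\Omega;C([0,t];H)\cap L^2(0,t;V)\big).
\]
\end{Thm}

\begin{Thm}\label{thm:strong}
Suppose that all $b_k^\star$ vanish. Let $g(t,\cdot)$ be Lipschitz and of
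linear growth, uniformly in $t$, from $H$ to $\ell^2(H)$ and from $V$ to
$\ell^2(V)$. Let $U_0\in L^2(\Omega;V)$ and let $F$ satisfy \eqref{eq:data}
with $p=4$. Then Theorem~\ref{thm:main} applies with $p=4$, and almost surely
$U\in C([0,\infty);V)\cap L^2_{loc}([0,\infty);D(A))$.
\end{Thm}

Theorem~\ref{thm:strong} contains \cite[Theorem 2.1]{DGTZ}, where $g$ must
also map $V$ into $\ell^2(D(A))$. (In \cite{DGTZ} the data, forces and noise
for $T$ and $S$ have zero mean over $\MM$, and the equation preserves this.)
Theorem~\ref{thm:main} is proved at the end of Section~\ref{sec:crit}, by
combining Theorem~\ref{thm:crit} with Propositions~\ref{prop:exist} and
\ref{prop:Lp}.

\begin{Rmk}\label{rmk:limits}
A two dimensional Kraichnan noise with any positive correlation exponent is
admissible, provided that \eqref{eq:parab} holds. In \cite{Ag} the exponent
must exceed $1$. On the other hand \eqref{eq:shear} excludes a rough
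\emph{isotropic} three dimensional Kraichnan noise in the momentum equation.
Several features of \cite{AHHS,Ag} are not treated here: Stratonovich noise,
random or time dependent $b_k^\star$, additional nonlinear and turbulent
pressure terms in the drift, noise which is not tangent to the top and
bottom, and temperatures with $L^2$ data and merely bounded noise
coefficients. We obtain no uniqueness result for $2\le p<4$.
\end{Rmk}

\section{A Criterion for Uniqueness and the Existence of Solutions}
\label{sec:crit}

For $U\in L^2(\MM)^4$ define
\begin{equation}\label{eq:N}
\NN(U)=\inf\Big\{|U'|^4_{L^4_xH^1_z}+|U''|^{2p}_{L^{2p}_xL^p_z}:\
U=U'+U''\Big\}\in[0,\infty].
\end{equation}
By weak compactness $\NN$ is lower semicontinuous, and hence measurable.

\begin{Thm}\label{thm:crit}
Assume \eqref{eq:parab}, \eqref{eq:holder} and \eqref{eq:g}. Let $U^1,U^2$ be
weak pathwise solutions on $[0,\tau]$ with the same $U_0$ and $F$. If
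$\int_0^\tau(\NN(U^1)+\NN(U^2))\,dt<\infty$ a.s., then $U^1=U^2$ on
$[0,\tau]$ a.s.
\end{Thm}

We need two lemmas on functions of $z$ alone. Let
$\Lambda=(R^2-\partial_{zz})^{1/2}$ on $\TT$, where $R\ge1$. A large value of
$R$ will allow us to use \eqref{eq:parab} in a negative norm.

\begin{Lem}\label{lem:negcomm}
For $\beta\in C^\gamma(\TT;\ell^2)$ and $f\in H^s_z$, with $c$ independent
of $R$,
\[
|\Lambda^{-s}(\beta\Lambda^sf)-\beta f|_{L^2_z(\ell^2)}
\le cR^{-\gamma}|\beta|_{C^\gamma}|f|_{L^2_z}.
\]
\end{Lem}

\begin{proof}
We may take $f$ smooth. Since
$\Lambda^s=c_s\int_0^\infty(1-e^{-tR^2}e^{t\partial_{zz}})t^{-1-s/2}dt$,
\[
\beta\Lambda^sf-\Lambda^s(\beta f)
=c_s\int_0^\infty e^{-tR^2}\,[e^{t\partial_{zz}},\beta]f\ t^{-1-s/2}\,dt .
\]
The Gaussian form of the heat kernel gives
$|[e^{t\partial_{zz}},\beta]f|_{L^2_z(\ell^2)}\le
ct^{\gamma/2}|\beta|_{C^\gamma}|f|_{L^2_z}$. As $\gamma>s$, the integral has
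norm at most $cR^{s-\gamma}|\beta|_{C^\gamma}|f|_{L^2_z}$. Now apply
$\Lambda^{-s}$, which has norm $R^{-s}$.
\end{proof}

For $N\ge1$ let $\fM=\fM_N$ be the multiplier with symbol
$\mathfrak m(j)=(R^2+j^2)^{-s}(1-|j|/N)_+$. It increases to $\Lambda^{-2s}$ as
$N\to\infty$.

\begin{Lem}\label{lem:tri}
For even functions $f,u,\xi\in L^2_z$ let
\[
I_1=\int_\TT f\,u\,\fM\xi,\qquad
I_2=\int_\TT f\,(\pz^{-1}\xi)\,\pz\fM u,\qquad
I_3=\int_\TT\xi\,[\pz^{-1}f,\pz\fM]u .
\]
Then, with $c$ depending on $p$ and $R$ but not on $N$,
\begin{equation}\label{eq:tri}
|I_i|\le c\,|\xi|_{H^{-s}_z}
\min\big\{|f|_{H^1_z}|u|_{H_z^{-s}},\ |f|_{L^p_z}|u|_{H_z^{1-2s}}\big\},
\qquad i=1,2,3.
\end{equation}
\end{Lem}

\begin{proof}
The operator $\fM$ has order $-2s$ uniformly in $N$. For $I_1$ and $I_2$ the
claim follows from \eqref{eq:exp}, from $1-2s\ge0$, and from
\begin{align*}
|I_1|&\le c|fu|_{H^{-s}_z}|\fM\xi|_{H^s_z},&
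|I_1|&\le c|f|_{L^p_z}|u|_{L^2_z}|\fM\xi|_{L^q_z},\\
|I_2|&\le c|f\,\pz^{-1}\xi|_{H^{1-s}_z}|\pz\fM u|_{H^{s-1}_z},&
|I_2|&\le c|f|_{L^p_z}|\pz^{-1}\xi|_{L^q_z}|\pz\fM u|_{L^2_z}.
\end{align*}

For $I_3$ put $n(j)=j\,\mathfrak m(j)$ and
$\kappa(j,k)=|n(j)-n(k)|/|j-k|$. Then
\begin{equation}\label{eq:I3}
|I_3|\le c\sum_{j\ne k}\kappa(j,k)\,|\hat f(j-k)|\,|\hat\xi(j)|\,|\hat u(k)|.
\end{equation}
With $\varrho=\max(\jb j,\jb k)$ we have $\kappa(j,k)\le c\varrho^{-2s}$. If
$|j-k|\le\varrho/2$ this follows from $|n'(t)|\le c\jb t^{-2s}$. Otherwise it
follows from $|n(j)|+|n(k)|\le c\varrho^{1-2s}$. In particular
$\kappa(j,k)\le c\jb j^{-s}\jb k^{-s}$. Young's convolution inequality and
$|\hat f|_{\ell^1}\le c|f|_{H^1_z}$ now give the first bound in
\eqref{eq:tri}.

For the second bound, apply the Cauchy--Schwarz inequality to the double sum
\eqref{eq:I3}, and use $\kappa(j,k)\jb j^{2s}\le c$. This gives
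\[
|I_3|^2\le c|\xi|^2_{H_z^{-s}}|u|^2_{H_z^{1-2s}}
\sum_{l\ne0}|\hat f(l)|^2\sum_k\kappa(k+l,k)\jb k^{4s-2}.
\]
If $s<1/2$ the inner sum is at most $c\sum_k\jb k^{2s-2}<\infty$. If $s=1/2$
it equals $|l|^{-1}\sum_k|n(k+l)-n(k)|$, which is at most the total variation
of $n$. In this case $n$ is the product of the monotone function
$j(R^2+j^2)^{-1/2}$ and $(1-|j|/N)_+$, so its variation is at most $4$. Since
$|f|_{L^2_z}\le c|f|_{L^p_z}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $u=U^1-U^2$, $\bu=\bv^1-\bv^2$, $\phi=\Lambda^{-s}u$ and
$\varsigma_k=\sigma_k(U^1)-\sigma_k(U^2)$. We apply the finite dimensional
It\^o formula to $(\fM P_mu,u)$ and let $m\to\infty$. Only finitely many
vertical modes are involved, so by \eqref{eq:lady} we have
$\fM P_mu\to\fM u$ in $L^2_tH^1_xH^1_z\cap L^4_tL^4_xH^1_z$. By
\eqref{eq:Bbound} we may pass to the limit, and we obtain
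\begin{equation}\label{eq:diff}
d(\fM u,u)+2((u,\fM u))\,dt=(2J_1+2J_2+2J_3+J_4)\,dt
+2\sum_k(\varsigma_k,\fM u)\,dW_k,
\end{equation}
where
\[
J_1=\int_\MM u\cdot B(\bv^1,\fM u),\quad
J_2=\int_\MM U^2\cdot B(\bu,\fM u),\quad
J_3=-(Lu,\fM u),\quad J_4=\sum_k(\fM\varsigma_k,\varsigma_k).
\]

We begin with $J_4$. By \eqref{eq:holder} the extended coefficients belong to
$C^\gamma(\TT;\ell^2)$, uniformly in $x$. We use Lemma~\ref{lem:negcomm} with
the components of $\nabla_3\phi$ in place of $f$, and then \eqref{eq:parab}
and \eqref{eq:g}:
\[
J_4^{1/2}\le|\Lambda^{-s}(b\cdot\nabla_3u)|_{L^2(\ell^2)}+c|u|_2
\le\big(\sqrt{2-2\delta}+cR^{-\gamma}\big)((\phi,\phi))^{1/2}+c|u|_2 .
\]
We fix $R$ so large that this implies
$J_4\le(2-\delta)((\phi,\phi))+c|u|_2^2$. Since $s\le1/2$, we have
$|u|_2^2\le c|\phi|_2\|\phi\|$.

The Coriolis term contributes nothing to $J_3$. For even $f$ the function
$\int_z^0f=-z\bar f-\pz^{-1}f$ has norm at most $c|f|_{H_z^{-1}}$ in
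$L^2(-\pi,0)$. Hence $|J_3|\le c\|\phi\||\phi|_2$.

In $J_1$ we integrate the vertical transport term by parts in $x$. Since
$\pz^{-1}\bv^1$ vanishes on $\Gamma_l$ and $\pz\fM$ is skew-adjoint on $\TT$,
\[
\int_\MM w(\bv^1)\,u\cdot\pz\fM u
=\sum_{i=1}^2\int_\MM\partial_iu\cdot[\pz^{-1}v^1_i,\pz\fM]u .
\]
Thus $J_1+J_2$ is the integral over $\MM_0$ of a finite linear combination of
terms $I_1,I_2,I_3$. In each of them $f$ is a component of $U^1$ or $U^2$, and
$\xi$ is a component of $\nabla u$. Write $f=f'+f''$ as in \eqref{eq:N}. By
Lemma~\ref{lem:tri} and interpolation in $z$, each such integral is at most
\[
c\int_{\MM_0}|\nabla\phi|_{L^2_z}\Big(|f'|_{H^1_z}|\phi|_{L^2_z}
+|f''|_{L^p_z}|\phi|^s_{L^2_z}|\phi|^{1-s}_{H^1_z}\Big)dx .
\]
Note that $\frac12+\frac1{2p}+\frac s4+\frac{1-s}2=1$. H\"older's inequality
and \eqref{eq:lady} bound the last expression by
\[
c|f'|_{L^4_xH^1_z}|\phi|_2^{1/2}\|\phi\|^{3/2}
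+c|f''|_{L^{2p}_xL^p_z}|\phi|_2^{1/p}\|\phi\|^{2-1/p}.
\]
We apply Young's inequality and take the infimum over the decompositions. For
any $\eps>0$ we get
\[
|J_1+J_2|\le\eps\|\phi\|^2+c_\eps\big(\NN(U^1)+\NN(U^2)\big)|\phi|_2^2 .
\]

None of these bounds depends on $N$. We insert them in \eqref{eq:diff}, choose
$\eps$ small, and let $N\to\infty$. Then
\[
|\phi(t)|_2^2\le c\int_0^t\big(1+\NN(U^1)+\NN(U^2)\big)|\phi|_2^2\,dt'
+2\sum_k\int_0^t(\varsigma_k,\Lambda^{-2s}u)\,dW_k,\qquad t\le\tau .
\]
Proposition~\ref{prop:gron} shows that $\phi=0$.
\end{proof}

Existence follows from uniqueness by the method of \cite{FG,GK,DGT}. We give
the argument because the roughness of $b$ has to be taken into account.

\begin{Prop}\label{prop:exist}
Assume \eqref{eq:parab} and \eqref{eq:g}. Suppose that weak pathwise solutions
with data satisfying \eqref{eq:data} are unique, on every bounded interval and
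every stochastic basis. Then for such data there is a global solution, and it
belongs to $L^2(\Omega;L^\infty(0,t_*;H)\cap L^2(0,t_*;V))$ for every $t_*>0$.
\end{Prop}

\begin{proof}
Let $U_m$ be the Galerkin approximations defined by $P_m$. We have
$\langle B(U_m),U_m\rangle=0$, $|LU|_2\le c\|U\|$, and
$\sum_k|\sigma_k(U)|_2^2\le(2-\delta)((U,U))+c(1+|U|_2^2)$. We first take
expectations in the energy identity, and afterwards use the
Burkholder--Davis--Gundy (BDG) inequality. This gives
\begin{equation}\label{eq:gal}
\sup_m\E\Big(\sup_{t\le t_*}|U_m|_2^2+\int_0^{t_*}\|U_m\|^2dt\Big)<\infty .
\end{equation}
By \eqref{eq:Bbound} the drifts are bounded in probability in
$L^{4/3}(0,t_*;D(A)')$. The stochastic integrals are bounded in
$L^2(\Omega;W^{1/4,2}(0,t_*;H))$ by \cite[Lemma 2.1]{FG}. The space
$L^2(0,t_*;V)\cap W^{1/4,2}(0,t_*;D(A)')$ is compactly embedded in
$\mathcal X=L^2(0,t_*;H)$ by \cite[Theorem 2.1]{FG}. So the laws of the $U_m$
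are tight on $\mathcal X$.

Fix $e=e_i$, and consider any sequence $u_m\to u$ in $\mathcal X$ which is
bounded in $L^2(0,t_*;V)$. The integrals
$\int_0^t\langle Au_m+B(u_m)+Lu_m,e\rangle$ converge boundedly to the same
expression in $u$, since each quadratic term contains a strongly convergent
factor. Next we approximate $(b_k\otimes e)_k$ in $L^2(\MM;\ell^2)$ by smooth
compactly supported functions and integrate by parts. For every $\eps>0$ this
gives
\[
\big|\big((\sigma_k(u_m)-\sigma_k(u),e)\big)_k\big|_{\ell^2}
\le\eps\|u_m-u\|+c_\eps|u_m-u|_2 .
\]
So the left side tends to zero in $L^2(0,t_*)$. For random sequences which
satisfy \eqref{eq:gal} and converge in probability in $\mathcal X$, both
conclusions hold in probability. By \cite[Lemma 2.1]{DGT}, if integrands
converge in probability in $L^2(0,t_*;\ell^2)$ and the driving Brownian
motions converge uniformly in probability, then the stochastic integrals
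converge in probability in $L^2(0,t_*)$. A limit of Galerkin approximations
therefore satisfies \eqref{eq:abs} for almost every $t$. The equation provides
an adapted version which is continuous in $D(A)'$. By \eqref{eq:gal} this
version is a weak solution with the stated bounds.

Given two subsequences, we apply the Skorokhod theorem to
$(U_{m_j},U_{l_j},U_0,F,W)$ along a further subsequence. In the limit the
$W_k$ are Brownian motions for the filtration generated by all five objects,
because independence passes to limits in law. We obtain two solutions with the
same data and noise, and they coincide. Thus every such joint limit law of
$(U_{m_j},U_{l_j})$ is carried by the diagonal. By \cite[Lemma 1.1]{GK} this
is equivalent to the convergence of $U_m$ in probability in $\mathcal X$ on
the original space. The limit is a solution on $[0,t_*]$, and by uniqueness
the solutions for different $t_*$ are consistent.
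\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:Lp} below, every weak pathwise solution with data as
in \eqref{eq:data} is continuous in $H$ and satisfies the hypothesis of
Theorem~\ref{thm:crit}. Uniqueness follows, on any stochastic basis.
Proposition~\ref{prop:exist} then gives existence and the moment bounds.
\end{proof}

\section{Estimates in $L^p(\MM)$}\label{sec:Lp}

This section is devoted to the following result.

\begin{Prop}\label{prop:Lp}
Assume \eqref{eq:parab}--\eqref{eq:data}, and let $U$ be any weak pathwise
solution on $[0,t_*]$. Then almost surely $U\in C([0,t_*];H)$ and
$\int_0^{t_*}\NN(U)\,dt<\infty$.
\end{Prop}

We write $\mu,\nu,b_k=(\bb_k,b_{k,3})$ for the coefficients of the momentum
equation. The function
\begin{equation}\label{eq:E}
E(t)=1+(1+|U|_2^2)\|U\|^2+|F|_p^2
\end{equation}
is almost surely integrable on $(0,t_*)$. Fix $\eta>0$ and choose $K$ so that
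\begin{equation}\label{eq:tau}
\tau=t_*\wedge\inf\Big\{t:\int_0^tE\,dt'\ge K\Big\}
\quad\text{satisfies}\quad\Prb(\tau<t_*)\le\eta .
\end{equation}

\subsubsection*{The Decomposition}

If $\varphi\in D(A_\bv)$ then $(\tilde\varphi,0,0)\in D(A)$. With these test
functions we find that, in $D(A_\bv)'$,
\begin{equation}\label{eq:vt}
\begin{split}
d\tilde\bv+\big[A_\bv\tilde\bv+B(\bv,\tilde\bv)
+\tilde\bv\cdot\nabla\bar\bv\big]dt
={}&\big[\mathbf f+\tilde F_\bv-f_0\tilde\bv^\perp+\nabla\tilde\Theta\big]dt\\
&+\sum_k\big[b_k\cdot\nabla_3\tilde\bv+\bG_k+\tilde g_k^\bv\big]dW_k,
\end{split}
\end{equation}
where
\[
\mathbf f=\nabla\cdot\overline{\tilde\bv\otimes\tilde\bv},\qquad
\bG_k=\bb_k\cdot\nabla\bar\bv-\overline{b_k\cdot\nabla_3\bv}.
\]
The term $\bG_k$ is only square integrable in $x$, which prevents a direct
$L^p$ estimate. However, both terms are regular in $z$. Indeed $\mathbf f$
does not depend on $z$, and by \eqref{eq:lady} and \eqref{eq:shear},
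\begin{equation}\label{eq:fG}
\big|\overline{\tilde\bv\otimes\tilde\bv}\big|_2^2
+\sum_k|\bG_k|^2_{L^2_xH^r_z}\le cE .
\end{equation}
We let them drive an auxiliary process. Let $\Pi_n$ be the projection onto the
vertical frequencies $|j|\le n$, and let $\lambda\ge1$. We look for
$\ba=\ba_n$, with values in $\Pi_nV_\bv$ for a.e.\ $t$ and with $\ba(0)=0$,
such that
\begin{equation}\label{eq:a}
d\ba+\big[A_\bv\ba+\lambda\ba+\bar\bv\cdot\nabla\ba+\ba\cdot\nabla\bar\bv
+\Pi_nB(\tilde\ba,\ba)\big]dt
=\mathbf f\,dt+\sum_k\Pi_n\big[\bb_k\cdot\nabla\ba+\bG_k\big]dW_k .
\end{equation}
Set $\by=\by_n=\tilde\bv-\ba$. Then $\bv=\bar\bv+\tilde\ba+\tilde\by$, and so
\[
B(\bv,\tilde\bv)=B(\bv,\by)+\bar\bv\cdot\nabla\ba
+B(\tilde\ba,\ba)+B(\tilde\by,\ba).
\]
Subtracting \eqref{eq:a} from \eqref{eq:vt} gives
\begin{equation}\label{eq:y}
\begin{split}
d\by+\big[A_\bv\by+B(\bv,\by)+\by\cdot\nabla\bar\bv+B(\tilde\by,\ba)\big]dt
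={}&\big[\mathbf h_0+\nabla\tilde\Theta+\mathbf e_0\big]dt\\
&+\sum_{k\ge1}\big[b_k\cdot\nabla_3\by+\mathbf h_k+\mathbf e_k\big]dW_k,
\end{split}
\end{equation}
with $\by(0)=\tilde\bv_0$ and
\begin{align*}
\mathbf h_0&=\lambda\ba+\tilde F_\bv-f_0(\ba+\by)^\perp,&
\mathbf e_0&=-(1-\Pi_n)B(\tilde\ba,\ba),\\
\mathbf h_k&=b_{k,3}\pz\ba+\tilde g^\bv_k,&
\mathbf e_k&=(1-\Pi_n)(\bb_k\cdot\nabla\ba+\bG_k).
\end{align*}
We will show that a large $\lambda$ keeps $\ba$ small in $L^2_xH^r_z$, and
that $\by$ then obeys a linear estimate. Splitting a solution into a small
critical part and a large part with an energy estimate goes back to Calder\'on
\cite{Ca}. Small data estimates in $L^2_xH^r_z$ go back to \cite{CDGG}, and
large damping in an auxiliary process is used in \cite{CF}.

\subsection{Estimates for the Auxiliary Process}

For $R\ge1$ let $\WW$ be the multiplier on $\TT$ with symbol
$\omega(j)=(1+|j|/R)^r$. This $R$ is chosen independently of the one in
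Section~\ref{sec:crit}.

\begin{Lem}\label{lem:poscomm}
For trigonometric polynomials $f$, and with $c$ independent of $R$,
\[
|[\WW,\beta]f|_{L^2_z(\ell^2)}\le cR^{-1/2}|\beta|_{H^r_z(\ell^2)}|\WW f|_{L^2_z},
\qquad
\Big|\int_\TT\WW(w\pz f)\,\WW f\Big|\le c_R|w|_{H_z^{r+1}}|f|^2_{H^r_z}.
\]
\end{Lem}

\begin{proof}
By the mean value theorem in the first case, and directly in the second,
\[
|\omega(k+l)-\omega(k)|\le
\begin{cases}
c\,|l|(R+|k|)^{-1}\omega(k)\le c(|l|/R)^{1/2}\omega(k),&|l|\le R+|k|,\\
c(|l|/R)^r,&|l|>R+|k|.
\end{cases}
\]
By Young's convolution inequality the norm of $[\WW,\beta]f$ is at most
\[
cR^{-1/2}|\WW f|_{L^2_z}\sum_l|l|^{1/2}|\hat\beta(l)|_{\ell^2}
+cR^{-r}|\beta|_{H^r_z(\ell^2)}|\hat f|_{\ell^1}.
\]
The first claim follows, since $r>1$ and
$|\hat f|_{\ell^1}\le cR^{1/2}|\WW f|_{L^2_z}$.

The same symbol bound gives
$|k||\omega(k+l)-\omega(k)|\le c_R|l|^r\jb k^r$. Since
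$\sum_l|l|^r|\hat w(l)|\le c|w|_{H_z^{r+1}}$, we get
$|[\WW,w]\pz f|_{L^2_z}\le c_R|w|_{H_z^{r+1}}|f|_{H^r_z}$. The remaining term
is $\int_\TT w\,\pz\WW f\,\WW f=-\frac12\int_\TT\pz w\,(\WW f)^2$, which obeys
the stated bound.
\end{proof}

Write $[f]=|\WW f|_2$, which is an equivalent norm on $L^2_xH^r_z$, and
$\dn f^2=[f]^2+[\nabla f]^2$. By Lemma~\ref{lem:poscomm}, \eqref{eq:shear}, and
\eqref{eq:parab} with $\xi_3=0$,
\[
\Big(\sum_k[\bb_k\cdot\nabla\ba]^2\Big)^{1/2}
\le\big(\sqrt{(2-2\delta)\mu}+cR^{-1/2}\big)[\nabla\ba].
\]
In view of \eqref{eq:fG} we can fix $R$ so large that
\begin{equation}\label{eq:anoise}
\sum_k[\bb_k\cdot\nabla\ba+\bG_k]^2\le(2-\delta)\mu[\nabla\ba]^2+cE .
\end{equation}

\begin{Lem}\label{lem:a}
There is $\lambda\ge1$ with the following property. For every $n$ there are a
stopping time $\tau_n\le\tau$ and a solution
$\ba\in C([0,\tau_n];L^2)\cap L^2(0,\tau_n;\Pi_nV_\bv)$ of \eqref{eq:a} such
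that, with $c$ independent of $n$,
\begin{equation}\label{eq:abounds}
\sup_{t\le\tau_n}[\ba]\le1,\qquad
\E\int_0^{\tau_n}\dn\ba^2dt\le cK,\qquad\Prb(\tau_n<\tau)\le\eta .
\end{equation}
\end{Lem}

\begin{proof}
Set $\mathbf f$ and $\bG_k$ equal to zero after time $\tau$. We apply
Proposition~\ref{prop:local}, case (b), with $\mathcal V=\Pi_nV_\bv$,
$\mathcal H=\Pi_nL^2$, $\mathcal Y=\Pi_nL^4_xL^2_z$ and $\zeta=\bar\bv$. Its
hypotheses follow from \eqref{eq:parab}, \eqref{eq:fG} and H\"older's
inequality, because all vertical norms are equivalent on the range of $\Pi_n$.
We obtain a solution up to a time $\xi$. Let $X=[\ba]^2$ and
\[
\tau_n=\tau\wedge\xi\wedge\inf\{t<\xi:X(t)\ge\eps_0^2\},
\]
where $\eps_0\in(0,1]$ is chosen below. In this proof the constants depend on
neither $n$ nor $\lambda$.

We apply Proposition~\ref{prop:ito} to $\WW\ba$, with $\Phi=|\cdot|^2$ and no
transport field. The term $\bar\bv\cdot\nabla\ba$ contributes nothing, since
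$\bar\bv$ is divergence free and independent of $z$. We have
$|w(\tilde\ba)|_{H_z^{r+1}}\le c|\nabla\ba|_{H^r_z}$. So
Lemma~\ref{lem:poscomm}, the algebra property and \eqref{eq:lady} give, for
$t<\tau_n$,
\[
|(\WW B(\tilde\ba,\ba),\WW\ba)|
\le c\int_{\MM_0}|\nabla\ba|_{H^r_z}|\ba|^2_{H^r_z}\,dx
\le c[\ba]\dn\ba^2\le c\eps_0(1+[\nabla\ba]^2).
\]
Likewise, by \eqref{eq:lady} and \eqref{eq:fG},
\[
|(\WW\ba\cdot\nabla\bar\bv,\WW\ba)|+|\langle\mathbf f,\WW^2\ba\rangle|
\le cE^{1/2}\dn\ba .
\]
We combine these bounds with \eqref{eq:anoise} and fix $\eps_0$ small. Then
\begin{equation}\label{eq:X}
dX+\Big(2\lambda X+\frac{\delta\mu}2[\nabla\ba]^2\Big)dt\le cE\,dt+dZ,
\qquad d\langle Z\rangle\le cX\big([\nabla\ba]^2+E\big)dt,
\end{equation}
where $Z$ is a continuous local martingale. After localization we obtain
\begin{equation}\label{eq:Xint}
\E\int_0^{\tau_n}\big(\lambda X+[\nabla\ba]^2\big)dt\le cK .
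\end{equation}
In particular $\ba$ does not blow up at $\tau_n$. It is therefore defined on
the closed interval $[0,\tau_n]$, and $X(\tau_n)=\eps_0^2$ on
$\{\tau_n<\tau\}$.

Now apply the It\^o formula to $(X+\eps)^{1+\theta}$. If $\theta\in(0,1)$ is
small, the dissipation in \eqref{eq:X} absorbs the part of the It\^o
correction which contains $[\nabla\ba]^2$. We take expectations and let
$\eps\downarrow0$. Using $X\le1$ and \eqref{eq:Xint}, we find for any $K'>0$
\[
\eps_0^{2+2\theta}\,\Prb(\tau_n<\tau)\le c\,\E\int_0^{\tau_n}X^\theta E\,dt
\le cK't_*^{1-\theta}\Big(\frac K\lambda\Big)^\theta
+c\,\E\int_0^\tau E\,\mathbf 1_{E>K'}\,dt .
\]
The last term tends to zero as $K'\to\infty$, by dominated convergence. We
choose first $K'$ and then $\lambda$.
\end{proof}

\subsection{Estimates for the Remainder}

From now on $\lambda$ is fixed. Constants may depend on it, but not on $n$.
We do not know that $\by\in L^p$, so we truncate the power $|\by|^p$. For
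$M\ge1$ and $\rho\ge0$ let
\[
m(\rho)=\frac{M\rho}{M+\rho},\qquad
\Phi(\by)=\Phi_M(\by)=\int_0^{|\by|}\rho\,m(\rho)^{p-2}d\rho .
\]
Then $\Phi_M$ is convex and of class $C^2$, and it increases to $|\by|^p/p$ as
$M\to\infty$. Write
\[
m=m(|\by|),\qquad Y=|\by|\,m^{p/2-1},\qquad
\DD=\int_\MM m^{p-2}|\nabla_3\by|^2 .
\]
From $0\le\rho\,m'(\rho)\le m(\rho)$ we obtain
\begin{equation}\label{eq:Phi}
D\Phi=m^{p-2}\by,\qquad m^{p-2}\le D^2\Phi\le(p-1)m^{p-2},\qquad
\frac{Y^2}p\le\Phi\le\frac{Y^2}2,\qquad \|Y\|^2\le|Y|_2^2+c\DD .
\end{equation}
Since $(m^{p/2-1})^q=m^p\le Y^2$, we also have
\begin{equation}\label{eq:mq}
|m^{p/2-1}|_q\le|Y|_2^{1-2/p},\qquad
|m^{p/2-1}|_{L^q_z}\le c\min\big\{|Y|_{L^2_z}^{1-2/p},\,M^{p/2-1}\big\}.
\end{equation}
The nonlocal terms will involve $\ell(x)=\overline{|\by|}$. We claim that
\begin{equation}\label{eq:orlicz}
\ell\,|m^{p/2-1}|_{L^q_z}\le c|Y|_{L^2_z}.
\end{equation}
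Indeed, Jensen's inequality and \eqref{eq:Phi} give
$\ell\,m(\ell)^{p/2-1}\le c|Y|_{L^2_z}$. If $\ell\ge M$, then
$m(\ell)\ge M/2$ and so $\ell M^{p/2-1}\le c|Y|_{L^2_z}$. If $\ell\le M$, then
$m(\ell)\ge\ell/2$ and so $\ell\le c|Y|_{L^2_z}^{2/p}$. In both cases
\eqref{eq:mq} gives \eqref{eq:orlicz}. All these constants are independent of
$M$.

We link the two truncations by choosing $M=M_n$ with
\begin{equation}\label{eq:Mn}
M_n^{p-2}=n^{r-1}.
\end{equation}
The terms $\by\cdot\nabla\bar\bv$, $B(\tilde\by,\ba)$ and $\mathbf e_0$ lie in
$L^{4/3}_tL^{4/3}_xL^2_z$. So Proposition~\ref{prop:ito} applies to
\eqref{eq:y} on $[0,\tau_n]$, and gives
\begin{equation}\label{eq:PhiEvol}
d\int_\MM\Phi(\by)+((\by,D\Phi(\by)))_\bv\,dt=(J_1+\dots+J_6)\,dt+dZ .
\end{equation}
Here $Z$ is a continuous local martingale, and
\begin{gather*}
J_1=-(\by\cdot\nabla\bar\bv,D\Phi),\qquad
J_2=-(B(\tilde\by,\ba),D\Phi),\qquad
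J_3=(\mathbf h_0,D\Phi),\qquad J_4=(\nabla\tilde\Theta,D\Phi),\\
J_5=(\mathbf e_0,D\Phi),\qquad
J_6=\frac12\sum_{k\ge1}\big|(D^2\Phi)^{1/2}
(b_k\cdot\nabla_3\by+\mathbf h_k+\mathbf e_k)\big|_2^2 .
\end{gather*}
We set $E_n=E+\dn\ba^2$, and we use $[\ba]\le1$ throughout.

\medskip
\noindent{\bf\emph{Estimates for the Nonlinear Terms $J_1$, $J_2$.}}

Since $\bar\bv$ does not depend on $z$, \eqref{eq:lady} gives
\[
|J_1|\le\int_\MM|\nabla\bar\bv|\,Y^2\le c\|\bv\|\,|Y|^2_{L^4_xL^2_z}
\le c\|\bv\|\,|Y|_2\|Y\|.
\]
For $J_2$ let $\psi=\pz^{-1}\by$. It vanishes on $\Gamma_l$, and
$w(\tilde\by)=-\nabla\cdot\psi$. An integration by parts in $x$ gives
\[
-J_2=\int_\MM\big(\tilde\by\cdot\nabla\ba+\psi\cdot\nabla\pz\ba\big)\cdot D\Phi
+\int_\MM\pz\ba\cdot D^2\Phi\,(\psi\cdot\nabla\by).
\]
We have $|\tilde\by|\le|\by|+\ell$, $|\psi|\le c\ell$ and
$|D\Phi|=Ym^{p/2-1}$. Hence the integrand is bounded by
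\[
|\nabla\ba|\,Y^2+c\,\ell\,m^{p/2-1}
\Big(\big(|\nabla\ba|+|\nabla\pz\ba|\big)Y
+|\pz\ba|\,m^{p/2-1}|\nabla\by|\Big).
\]
By \eqref{eq:exp}, $|f|_{L^\infty_z}+|\pz f|_{L^p_z}\le c|f|_{H^r_z}$. This is
the step which determines the value of $r$. We use H\"older's inequality in
$z$ with exponents $q,p,2$, then \eqref{eq:orlicz}, and then \eqref{eq:lady}:
\begin{align*}
|J_2|&\le c\int_{\MM_0}\Big(|\nabla\ba|_{H^r_z}|Y|^2_{L^2_z}
+|\ba|_{H^r_z}|Y|_{L^2_z}|m^{p/2-1}\nabla\by|_{L^2_z}\Big)dx\\
&\le c\dn\ba\,|Y|_2\|Y\|+c\dn\ba^{1/2}|Y|_2^{1/2}\|Y\|^{1/2}\DD^{1/2}.
\end{align*}
By \eqref{eq:Phi} and Young's inequality, for any $\eps>0$,
\begin{equation}\label{eq:J12}
|J_1|+|J_2|\le\eps\DD+c_\eps E_n|Y|_2^2 .
\end{equation}

\medskip
\noindent{\bf\emph{Estimates for the Lower Order Terms $J_3$, $J_4$, $J_5$.}}

By \eqref{eq:exp}, \eqref{eq:lady} and \eqref{eq:g},
\begin{equation}\label{eq:Lpforce}
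|\ba|_p^2+|\tilde F_\bv|_p^2+|\tilde\Theta|_p^2
+|(\mathbf h_k)_{k\ge1}|^2_{L^p(\ell^2)}\le cE_n .
\end{equation}
Note that $\by^\perp\cdot D\Phi=0$. In $J_4$ we integrate by parts. With
\eqref{eq:mq} we get
\[
|J_3|\le cE_n^{1/2}|Y|_2^{2-2/p},\qquad
|J_4|\le c\int_\MM|\tilde\Theta|\,m^{p-2}|\nabla\by|
\le cE_n^{1/2}|Y|_2^{1-2/p}\DD^{1/2}.
\]
For $J_5$ we use $|D\Phi|\le M^{p-2}|\by|$ and
$|B(\tilde\ba,\ba)|_{H_z^{r-1}}\le c|\ba|_{H^r_z}|\nabla\ba|_{H^r_z}$. By
\eqref{eq:Mn} and \eqref{eq:lady},
\[
|J_5|\le cM^{p-2}n^{1-r}\,|\ba|_{L^4_xH^r_z}[\nabla\ba]\,|\by|_{L^4_xL^2_z}
\le c\big(\dn\ba^2+|\tilde\bv-\ba|^4_{L^4_xL^2_z}\big)\le cE_n .
\]
Altogether,
\begin{equation}\label{eq:J345}
|J_3|+|J_4|+|J_5|\le\eps\DD+c_\eps E_n(1+|Y|_2^2).
\end{equation}

\medskip
\noindent{\bf\emph{Estimate for the It\^o Correction $J_6$.}}

We apply \eqref{eq:parab} to each row of the matrix
$(D^2\Phi)^{1/2}\nabla_3\by$. This gives
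\[
\frac12\sum_k\big|(D^2\Phi)^{1/2}\,b_k\cdot\nabla_3\by\big|_2^2
\le(1-\delta)((\by,D\Phi(\by)))_\bv .
\]
By \eqref{eq:mq}, \eqref{eq:Lpforce}, \eqref{eq:anoise} and \eqref{eq:Mn},
\[
\sum_{k\ge1}\int_\MM m^{p-2}\big(|\mathbf h_k|^2+|\mathbf e_k|^2\big)
\le cE_n|Y|_2^{2-4/p}+cM^{p-2}n^{-2r}E_n\le cE_n(1+|Y|_2^2).
\]
Since $(\alpha+\beta)^2\le(1+\delta)\alpha^2+c\beta^2$, it follows that
\begin{equation}\label{eq:J6}
J_6\le(1-\delta^2)((\by,D\Phi(\by)))_\bv+cE_n(1+|Y|_2^2).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:Lp} (conclusion)]
By \eqref{eq:Phi}, $((\by,D\Phi(\by)))_\bv\ge\min(\mu,\nu)\DD$. We insert
\eqref{eq:J12}, \eqref{eq:J345} and \eqref{eq:J6} in \eqref{eq:PhiEvol}. For
some $\kappa>0$ the process
$X_n(t)=1+\int_\MM\Phi(\by(t))+\kappa\int_0^t\DD$ then satisfies
\begin{equation}\label{eq:Xn}
X_n(t)\le1+|\tilde\bv_0|_p^p+c\int_0^tE_nX_n\,dt'+Z(t),\qquad t\le\tau_n .
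\end{equation}
By \eqref{eq:tau} and \eqref{eq:abounds}, $\E\int_0^{\tau_n}E_n\,dt\le cK$. So
Proposition~\ref{prop:gron} shows that $\sup_{t\le\tau_n}X_n$ is bounded in
probability, uniformly in $n$. Define
\[
\Psi_M(\by)=\int_0^{t_*}\!\!\int_{\MM_0}
\Big(\int_{-\pi}^0\Phi_M(\by)\,dz\Big)^2dx\,dt .
\]
On $\{\tau_n=t_*\}$, \eqref{eq:lady} and \eqref{eq:Phi} give
$\Psi_{M_n}(\by_n)\le c\int_0^{t_*}|Y|_2^2\|Y\|^2dt\le c\sup_tX_n^2$. Hence
there is a constant $C$, independent of $n$, such that each of the events
\[
\Omega_n=\Big\{\tau_n=t_*,\ \
\int_0^{t_*}|\ba_n|^4_{L^4_xH^1_z}dt+\Psi_{M_n}(\by_n)\le C\Big\}
\]
has probability at least $1-3\eta$. The same is then true of
$\limsup_n\Omega_n$.

Fix a sample which lies in infinitely many $\Omega_n$. Along a subsequence of
these $n$, $\ba_n$ converges weakly in $L^4_tL^4_xH^1_z$ to some $\ba_\infty$.
So $\by_n$ converges weakly in $L^2$ to $\by_\infty=\tilde\bv-\ba_\infty$. For
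fixed $M$ the functional $\Psi_M$ is convex and lower semicontinuous on $L^2$,
and $\Psi_M\le\Psi_{M_n}$ for large $n$. Thus $\Psi_M(\by_\infty)\le C$.
Letting $M\to\infty$ we find $\by_\infty\in L^{2p}_tL^{2p}_xL^p_z$. Also
$\bar\bv\in L^4_tL^4_x$ by \eqref{eq:lady}. As $\eta$ was arbitrary,
\[
\bv\in L^4_tL^4_xH^1_z+L^{2p}_tL^{2p}_xL^p_z\qquad\text{a.s.}
\]

The equations for $T$ and $S$ need no decomposition. We apply
Proposition~\ref{prop:ito} to $\int_\MM\Phi_M(T)$. The only drift terms are
the analogues of $J_3$ and $J_6$, with $F_T$ and $g^T_k$ in place of
$\mathbf h_0$ and $\mathbf h_k$, and with $\mathbf e_k=0$. We obtain
\eqref{eq:Xn} on $[0,t_*]$ with $T_0$ and $E$ in place of $\tilde\bv_0$ and
$E_n$, uniformly in $M$. So $\Psi_M(T)$ is bounded in probability, and
monotone convergence gives $T\in L^{2p}_tL^{2p}_xL^p_z$ a.s. The same holds
for $S$. Therefore $\int_0^{t_*}\NN(U)\,dt<\infty$ a.s.

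It remains to prove continuity. Proposition~\ref{prop:ito} with
$\Phi=|\cdot|^2$ shows that $|\tilde\bv|_2$, $|T|_2$ and $|S|_2$ are
continuous. These weakly continuous processes are thus continuous in $L^2$.
For test functions independent of $z$ the last term in \eqref{eq:Bbound}
vanishes. So $\bar\bv$ solves a two dimensional stochastic Stokes equation
whose drift is square integrable in time with values in the dual of the energy
space. Such a solution is continuous in $L^2$, by \cite{KR}.
\end{proof}

\section{Vertical Gradient Estimates and Strong Solutions}\label{sec:strong}

We now show that $\NN$ also controls the $H^1$ norm. For $f\in H^1(\MM)$ and
$\eps>0$,
\begin{equation}\label{eq:mult}
\int_\MM|U|^2|f|^2\le\eps\|f\|^2+c_\eps(1+\NN(U))|f|_2^2 .
\end{equation}
Indeed, if $U=U'+U''$, then by \eqref{eq:lady} and the three dimensional
Ladyzhenskaya inequality the left side is at most
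$c|U'|^2_{L^4_xH^1_z}|f|_2\|f\|+c|U''|_4^2|f|_2^{1/2}\|f\|^{3/2}$. Moreover
$|U''|_4^8\le c(1+|U''|^{2p}_{L^{2p}_xL^p_z})$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Since $\ell^2(V)\subset L^4(\MM;\ell^2)^4$, Theorem~\ref{thm:main} applies
with $p=4$. Let $U$ be the solution, and fix $t_*>0$. For
$U^1,U^2\in D(A)$,
\begin{equation}\label{eq:BH}
|B(\bv^1,U^2)|_2\le|\bv^1\cdot\nabla U^2|_2
+c|\nabla\bv^1|_{L^4_xL^2_z}|\pz U^2|_{L^4_xL^2_z}
\le c|U^1|_{H^{3/2}}|U^2|_{H^{3/2}},
\end{equation}
because $H^{1/2}(\MM)\subset L^3\cap L^4_xL^2_z$. We may therefore apply
Proposition~\ref{prop:local}, case (a), with $\mathcal V=D(A)$,
$\mathcal H=V$, $\mathcal V'=H$, $\mathcal Y=D(A^{3/4})$, $\mathcal A=A+L$ and
$\zeta=0$. It gives a strong solution on intervals $[0,\xi_j]$, where
$\xi_j\uparrow\xi\le t_*$. Since $\NN(f)\le c\|f\|^2|f|^2_{H^2}$,
Theorem~\ref{thm:crit} shows that this solution is $U$. It remains to exclude
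blow-up at $\xi$.

We apply the It\^o formula to $|\pz P_mU|_2^2$ and let $m\to\infty$. On
$[0,\xi_j]$ this gives
\[
d|\pz U|_2^2+2((\pz U,\pz U))\,dt
=2(B(\bv,U)+LU-F,\partial_{zz}U)\,dt+\sum_k|\pz g_k|_2^2\,dt+dZ .
\]
We integrate by parts in $z$, use \eqref{eq:cancel}, and then integrate by
parts in $x$:
\[
|(B(\bv,U),\partial_{zz}U)|
=\Big|\int_\MM\big(\pz\bv\cdot\nabla U-(\nabla\cdot\bv)\pz U\big)\cdot\pz U\Big|
\le c\int_\MM|U||\pz U||\nabla\pz U| .
\]
This holds for finite combinations of the $e_i$, and by density on $D(A)$. By
\eqref{eq:mult}, with $E$ as in \eqref{eq:E} and some $\kappa>0$,
\[
d|\pz U|_2^2+\kappa\|\pz U\|^2dt\le c(E+\NN(U))(1+|\pz U|_2^2)\,dt+dZ .
\]
The weight is integrable on $(0,t_*)$ by Proposition~\ref{prop:Lp}. So the
bound of Proposition~\ref{prop:gron} is uniform in $j$, and
\begin{equation}\label{eq:dz}
\sup_{t<\xi}|\pz U|_2^2+\int_0^\xi\|\pz U\|^2dt<\infty\qquad\text{a.s.}
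\end{equation}
Next, the first inequality in \eqref{eq:BH}, together with \eqref{eq:mult} and
\eqref{eq:lady}, gives
\[
|B(\bv,U)|_2^2\le\eps|AU|_2^2
+c_\eps\big(1+\NN(U)+|\pz U|_2^2\|\pz U\|^2\big)\|U\|^2 .
\]
With $X=1+|U|_2^2+((U,U))$ the energy identity in $V$ therefore yields
\[
dX+|AU|_2^2\,dt\le c\big(E+\NN(U)+|\pz U|_2^2\|\pz U\|^2\big)X\,dt+dZ .
\]
By \eqref{eq:dz} and Proposition~\ref{prop:gron},
$\sup_{t<\xi}\|U\|^2+\int_0^\xi|AU|_2^2\,dt<\infty$ a.s. Hence, almost surely,
$\xi_j=t_*$ for some $j$.
\end{proof}

\section{Appendix: Auxiliary Results}

The three results below are variants of known ones. We prove them in the form
in which they were used.

\subsection{A Stochastic Gronwall Lemma}

\begin{Prop}\label{prop:gron}
Let $\tau$ be a bounded stopping time, and let $X,E\ge0$ be progressively
measurable with $\int_0^\tau E(1+X)\,dt<\infty$ a.s. Let $X_0\ge0$ be
$\mathcal F_0$ measurable, and let $Z$ be a continuous local martingale with
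$Z(0)=0$. Suppose that $X(t)\le X_0+\int_0^tEX\,dt'+Z(t)$ for all $t\le\tau$.
Then, for all $\alpha,K,C>0$,
\[
\Prb\Big(\sup_{t\le\tau}X>C\Big)\le\frac{\alpha e^K}C+\Prb(X_0>\alpha)
+\Prb\Big(\int_0^\tau E\,dt>K\Big).
\]
In particular $X=0$ if $X_0=0$.
\end{Prop}

\begin{proof}
Let $X'$ be the right side of the assumed inequality. Then $0\le X\le X'$ and
$dX'\le EX'dt+dZ$. So $\mathbf 1_{X_0\le\alpha}\,e^{-\int_0^tE}X'(t)$, stopped
at $\tau$, is a nonnegative supermartingale with initial value at most
$\alpha$. The claim follows from the maximal inequality. If $X_0=0$, let
$\alpha\to0$ and then $K\to\infty$.
\end{proof}

\subsection{An It\^o Formula for Weak Solutions}

The following is a renormalization property. For deterministic parabolic
equations with a square integrable drift, compare \cite{LL}.

\begin{Prop}\label{prop:ito}
Let $\star\in\{\bv,T,S\}$, and let $y$ be adapted, with paths weakly
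continuous in $L^2(\MM)$ and in $L^2(0,\tau;V_\star)$. Suppose that, in
$D(A_\star)'$,
\[
dy+[A_\star y+B(\bv,y)]\,dt=(f_1+f_2)\,dt+\sum_kN_k\,dW_k .
\]
Here all terms are progressively measurable, and almost surely
\[
(\bv,0,0)\in L^2_tV,\qquad f_1\in L^2_tV_\star',\qquad
f_2\in L^{4/3}_tL^{4/3}_xL^2_z,\qquad (N_k)_k\in L^2_tL^2(\MM;\ell^2).
\]
Let $\Phi\in C^2$ satisfy $\Phi(0)=0$ and $D\Phi(0)=0$, with $D^2\Phi$
bounded. Then, on $[0,\tau]$,
\begin{align*}
d\int_\MM\Phi(y)+((y,D\Phi(y)))_\star\,dt
={}&\langle f_1+f_2,D\Phi(y)\rangle\,dt
+\frac12\sum_k(D^2\Phi(y)N_k,N_k)\,dt\\
&+\sum_k(N_k,D\Phi(y))\,dW_k .
\end{align*}
\end{Prop}

\begin{proof}
First let $\Phi$ have compact support. The semigroup $e^{-\eps A_\star}$ is
symmetric and sub-Markovian. It is thus strongly continuous on $L^1$, as well
as on $L^2$, $V_\star$ and $V_\star'$. For $\eps>0$ it maps
$D(A_\star)'\supset L^1$ into $D(A_\star)\subset L^\infty$. Hence
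$y_\eps=e^{-\eps A_\star}y$ is an It\^o process in the Hilbert space
$D(A_\star)$, and the usual It\^o formula applies to $\int_\MM\Phi(y_\eps)$.

As $\eps\to0$, $y_\eps\to y$ in $L^2_tV_\star$, and in $L^2$ for every $t$.
Consequently $D\Phi(y_\eps)\to D\Phi(y)$ in $L^2_tV_\star$, and both
$D\Phi(y_\eps)$ and $D^2\Phi(y_\eps)$ converge boundedly in measure. The
regularization of $B(\bv,y)-f_2$ converges in $L^1_tL^1$, that of
$A_\star y-f_1$ in $L^2_tV_\star'$, and that of $(N_k)_k$ in
$L^2_tL^2(\ell^2)$. So every term converges, the stochastic integral uniformly
in probability. In the limit the transport term is
$\int_\MM B(\bv,\Phi(y))$, which vanishes by \eqref{eq:cancel}.

In general we apply this to $\Phi_j=\Phi\,\chi(\cdot/j)$, where $\chi$ is a
smooth cutoff equal to $1$ near the origin. We have $|D^2\Phi_j|\le c$,
$|D\Phi_j(y)|\le c|y|$ and $|\Phi_j(y)|\le c|y|^2$. Also $|f_2||y|$ is
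integrable, by \eqref{eq:lady}. The transport term is no longer present, and
dominated convergence applies to all the others as $j\to\infty$.
\end{proof}

\subsection{Local Existence}

Much more general results are proved in \cite{AV,BGV}. The cutoff below is
that of \cite{dBD}.

Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple of
separable Hilbert spaces. Let $\mathcal Y$ be a reflexive Banach space with
dense embeddings $\mathcal V\subset\mathcal Y\subset\mathcal H$ and
$|u|^2_{\mathcal Y}\le c|u|_{\mathcal H}|u|_{\mathcal V}$. Put
$\rho_t(u)=|u|_{L^4(0,t;\mathcal Y)}+|u|_{L^2(0,t;\mathcal V)}$. Let
$\mathcal A\in\mathcal L(\mathcal V,\mathcal V')$, and let
$\Sigma(t,\omega,\cdot):\mathcal V\to\ell^2(\mathcal H)$ be progressively
measurable and uniformly Lipschitz. Assume that, for some $\kappa>0$,
\[
2\langle\mathcal A(u-u'),u-u'\rangle
-|\Sigma(u)-\Sigma(u')|^2_{\ell^2(\mathcal H)}
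\ge\kappa|u-u'|^2_{\mathcal V}-c|u-u'|^2_{\mathcal H}.
\]
Let $Q_1,Q_2$ be bilinear maps which both satisfy (a) or both satisfy (b):
\[
\text{(a)}\ \ |Q_i(u,u')|_{\mathcal V'}\le c|u|_{\mathcal Y}|u'|_{\mathcal Y},
\qquad
\text{(b)}\ \ |Q_i(u,u')|_{\mathcal Y'}\le
c\big(|u|_{\mathcal Y}|u'|_{\mathcal V}+|u|_{\mathcal V}|u'|_{\mathcal Y}\big).
\]

\begin{Prop}\label{prop:local}
Let $u_0\in L^2(\Omega;\mathcal H)$ be $\mathcal F_0$ measurable. Let $f$ and
$\Sigma(0)$ be progressively measurable and square integrable on
$\Omega\times(0,t_*)$, with values in $\mathcal V'$ and $\ell^2(\mathcal H)$.
Let $\zeta$ be progressively measurable with $\rho_{t_*}(\zeta)<\infty$ a.s.
Then there are stopping times $\xi_j\uparrow\xi\le t_*$ and an adapted
solution of
\[
du+[\mathcal Au+Q_1(u,u)+Q_2(\zeta,u)]\,dt=f\,dt+\sum_k\Sigma_k(u)\,dW_k,
\qquad u(0)=u_0,
\]
with paths in $C([0,\xi_j];\mathcal H)\cap L^2(0,\xi_j;\mathcal V)$ for every
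$j$. Almost surely, either $\xi_j=t_*$ for some $j$, or
$\sup_{t<\xi}|u|^2_{\mathcal H}+\int_0^\xi|u|^2_{\mathcal V}\,dt=\infty$.
\end{Prop}

\begin{proof}
Write $\rho=\rho_{t_*}$. Let $\mathcal Z=L^2(0,t_*;\mathcal V')$ in case (a)
and $\mathcal Z=L^{4/3}(0,t_*;\mathcal Y')$ in case (b). For a bounded
progressively measurable process $\varphi$, the variational theory \cite{KR}
gives a unique solution $u=\mathcal S\varphi$ of
\[
du+\mathcal Au\,dt=(f-\varphi)\,dt+\sum_k\Sigma_k(u)\,dW_k,\qquad u(0)=u_0,
\]
in $L^2(\Omega;C([0,t_*];\mathcal H)\cap L^2(0,t_*;\mathcal V))$. Note that
$\int_0^{t_*}|\langle\varphi,u\rangle|\,dt\le|\varphi|_{\mathcal Z}\rho(u)$.
The energy identity for a difference of solutions and the BDG inequality then
show that $\mathcal S$ is Lipschitz for the norm of $L^2(\Omega;\mathcal Z)$,
with a constant independent of $u_0$ and $f$. So $\mathcal S$ extends to all
progressively measurable elements of that space.

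Let $\chi:[0,\infty)\to[0,1]$ be the $1$-Lipschitz function equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$. Set
$\mathcal Cu(t)=\chi(\rho_t(u)/\eps)u(t)$. Then
\[
\rho(\mathcal Cu)\le2\eps,\qquad
\rho(\mathcal Cu-\mathcal Cu')\le3\rho(u-u').
\]
For the second bound, suppose that $\rho_t(u')$ reaches $2\eps$ no earlier
than $\rho_t(u)$. The difference of the two cutoff factors is at most
$\rho(u-u')/\eps$, and it vanishes once $\rho_t(u')\ge2\eps$.

It follows that
$u\mapsto\mathcal S\big(Q_1(\mathcal Cu,\mathcal Cu)+Q_2(\mathcal C\zeta,u)\big)$
has Lipschitz constant at most $c\eps$ for the norm $(\E\rho(u)^2)^{1/2}$. For
small $\eps$ it has a fixed point. This solves the equation up to the first
time $\xi_1\le t_*$ at which $\rho_t(u)$ or $\rho_t(\zeta)$ equals $\eps$, with
$\xi_1=t_*$ if there is no such time. We restart at $\xi_1$ with the same
$\eps$, and continue in this way. If $\xi_j<t_*$ for all $j$, then $u$ or
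$\zeta$ has norm $\eps$ on each of infinitely many disjoint intervals. Since
$\rho(\zeta)<\infty$, this forces $\rho_\xi(u)=\infty$, which gives the second
alternative.
\end{proof}

\end{document}
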